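\documentclass[a4paper,12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\D}{\mathcal{D}}
\numberwithin{equation}{section}

\title{Kerr-$AdS$ chaos and the light cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the growing term in the OTOC of local scalar operators, to first order in $G_N$, in hot Kerr-$AdS_{d+1}$ black holes. The result holds for every $d\geq3$, all angular velocities $|\Omega_i|<1$ and all positions of the operators. Up to a factor subexponential in the temperature, which we bound from both sides, this term is $G_Ne^{2\pi u/\beta}$, where $u$ is the retarded time of one operator with respect to the co-rotating worldline of the other. The Lyapunov index is thus a Doppler shifted temperature. Its largest value is $2\pi/[\beta(1-\max|\Omega_i|)]$, which extends to all dimensions the result of arXiv:1812.10073 for rotating BTZ. This differs from the index previously read off from shock wave profiles in $AdS_4$ and $AdS_5$, because the wave functions of local operators decay along the horizon more slowly than the shock does. Even without rotation, the decay of this term at large distance is set by the speed of light and not by the butterfly velocity.
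\end{abstract}

\section{Introduction}

In a thermal system with many degrees of freedom, sensitivity to initial conditions appears as an exponentially growing correction to an out-of-time-ordered correlator (OTOC) \cite{LO,SS1,SS2}. Consider a CFT on the unit sphere $S^{d-1}$ with angular velocities $\Omega_i$, and define
\begin{equation}
F=\operatorname{tr}\big[\varrho^{1/4}V(0,x_V)\varrho^{1/4}W(t,x_W)\varrho^{1/4}V(0,x_V)\varrho^{1/4}W(t,x_W)\big]=F_d-\delta F+\dots,
\label{otoc}
\end{equation}
where $\varrho\propto e^{-\beta(H-\sum\Omega_iJ_i)}$. Here $F_d$ is the disconnected value, and $\delta F$ is the term of order $G_N$ that dominates at late times. Its rate of growth is the Lyapunov index $\lambda_L$. Without rotation, Einstein gravity gives $\lambda_L=\kappa\equiv2\pi/\beta$, the largest value allowed by the argument of Maldacena, Shenker and Stanford \cite{MSS}.

For rotating BTZ, Poojary \cite{Poojary} found the two rates $\kappa/(1\mp\Omega)$; see also \cite{JKY}. He suggested that the larger one is the chaos bound in the presence of rotation, and asked what happens for Kerr-$AdS$ in higher dimensions. Mezei and S\'arosi \cite{MS} showed that on a circle the growth is periodically modulated, with average rate $\kappa$; a CFT derivation is given in \cite{CKR}. Halder \cite{Halder} conjectured that $\kappa/(1-\Omega)$ bounds the instantaneous rate in general, and gave an argument for small $\Omega$.

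Less is known for $d\geq3$. The shock wave equation of Kerr-$AdS_4$ was obtained in \cite{BenTov,BD}, and Blake and Davison \cite{BD} solved it on the equator of a large, slowly rotating black hole. Amano, Blake, Cartwright, Kaminski and Thompson \cite{ABCKT} treated Hopf circles of large black holes in $AdS_5$ with equal spins. Both papers identify $\delta F$ with the shock profile, on the grounds that the wave functions of the operators are sharply peaked on the horizon. The rates found in \cite{ABCKT}, and to first order in $\Omega$ in \cite{BD}, are
\begin{equation}
\lambda^{\rm shock}_\pm=\kappa\,\frac{1\pm\Omega/v_B}{1-\Omega^2},\qquad v_B=\sqrt{\frac{d}{2(d-1)}},
\label{shockrate}
\end{equation}
where $v_B$ is the butterfly velocity \cite{SS1,RSS}. Since $v_B<1$, the larger of these exceeds $\kappa/(1-\Omega)$. A different probe, the mutual information after an axisymmetric shock with prescribed angular momentum per unit energy $\mathcal L$, involves the rate $\kappa/(1-\Omega\mathcal L)$ \cite{MP}.

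In this paper we keep the exact wave functions, and allow any dimension, rotation and position. Let $R_t$ be the rotation of $S^{d-1}$ through the angles $\Omega_it$, and put $\Omega=\max|\Omega_i|$. Define the retarded time $u$ by
\begin{equation}
t-u=\dist(R_ux_V,x_W).
\label{retarded}
\end{equation}
It is the last time at which an observer co-rotating through $x_V$ can send a light signal to $(t,x_W)$. We take $\delta F$ to be given by the eikonal formula of \cite{SS2}, written out in \eqref{dF}, and prove the following about it.

\begin{theorem}
Let $d\geq3$ and $\Omega<1$, and let $V,W$ be dual to minimally coupled scalars with dimensions $\Delta_V,\Delta_W>d/2$. There are constants $C,\kappa_0$, depending only on $d$, the $\Omega_i$ and the dimensions, such that for all $\kappa\geq\kappa_0$ and all $t,x_V,x_W$,
\begin{equation}
\kappa^{-C}\exp\!\Big(-C\,[\kappa(t-u)]^{\theta}\Big)\;\leq\;\frac{\delta F}{G_N\,e^{\kappa u}}\;\leq\;\kappa^{C},\qquad\theta=\frac{d+2}{2d}<1 .
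\label{main}
\end{equation}
\end{theorem}

Since $0\leq t-u\leq\pi$, it follows that $\kappa^{-1}\log(\delta F/G_N)\to u$ uniformly at high temperature. The index is then $\kappa\,du/dt$. It lies between $\kappa/(1+\Omega)$ and $\kappa/(1-\Omega)$ and attains both values. For local operators the BTZ rates therefore hold in every dimension, in place of \eqref{shockrate}.

The cause is a family of weakly damped, nearly lightlike modes that exists for $d\geq3$. They were found by Festuccia and Liu \cite{FL}, studied further in \cite{FUY}, and recently shown to produce subexponential relaxation \cite{CS}. They give the wave functions tails that reach further than the shock. That a butterfly velocity can depend on the operator was noted, with a different definition, in \cite{QY}. To our knowledge the effect of these modes on the OTOC has not been computed before.

In section 2 we express $\delta F$ through the retarded bulk-to-boundary propagator and the shock wave operator. In section 3 we bound the propagator from above and below. Section 4 completes the proof and extracts the Lyapunov index. Section 5 discusses the scope of the result, and the appendix contains two estimates near the conformal boundary.

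\section{Bulk Computation}

We set the $AdS$ radius to one, fix the $\Omega_i$, and take $h=1/r_+$ small. The letters $C,c$ denote positive constants that depend only on $d$, the $\Omega_i$ and the dimensions, and may change from line to line. The same holds for the constants implied by $O(\cdot)$.

\subsection{The geometry}

Write $d=2N+\varepsilon$ with $\varepsilon\in\{0,1\}$. Let $\mu_1,\dots,\mu_{N+\varepsilon}$ obey $\sum\mu_i^2=1$. For odd $d$ the last of these has no angle $\varphi_i$ and has $a_i=0$. Put $\Xi_i=1-a_i^2$. The general Kerr-$AdS$ metric \cite{GLPP}, in ingoing coordinates, is
\begin{align}
ds^2={}&2k\,dr-w(1+r^2)dv^2+\sum_i\frac{r^2+a_i^2}{\Xi_i}(d\mu_i^2+\mu_i^2d\varphi_i^2)\nonumber\\
&-\frac{1}{w(1+r^2)}\Big(\sum_i\frac{r^2+a_i^2}{\Xi_i}\mu_id\mu_i\Big)^2+\frac{2M}{\Sigma}k^2,
\end{align}
where
\[
w=\sum_i\frac{\mu_i^2}{\Xi_i},\qquad k=w\,dv-\sum_i\frac{a_i\mu_i^2}{\Xi_i}d\varphi_i,\qquad
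\Sigma=r^\varepsilon\sum_i\frac{\mu_i^2}{r^2+a_i^2}\prod_{j=1}^N(r^2+a_j^2).
\]
In terms of $\Pi(r)=r^{\varepsilon-2}(1+r^2)\prod_{j=1}^N(r^2+a_j^2)$, the horizon data are
\begin{equation}
2M=\Pi(r_+),\qquad\Omega_i=\frac{a_i(1+r_+^2)}{r_+^2+a_i^2},\qquad\kappa=\frac{(1+r_+^2)\Pi'(r_+)}{2\Pi(r_+)}.
\end{equation}
Thus $a_i=\Omega_i+O(h^2)$ and $h\kappa=d/2+O(h^2)$. The Boyer--Lindquist coordinates $t,\tilde\varphi_i$ agree with $v,\varphi_i$ at $r=\infty$ and obey
\begin{equation}
dv=dt+\frac{\Pi\,dr}{(1+r^2)(\Pi-2M)},\qquad d\varphi_i=d\tilde\varphi_i+\frac{a_i\Pi\,dr}{(r^2+a_i^2)(\Pi-2M)}.
\label{BL}
\end{equation}

Let $n\in S^{d-1}$ have components $n_i=\mu_ie^{i\varphi_i}/\sqrt{w\Xi_i}$. Then $w^{-1}=1-\sum a_i^2|n_i|^2$. Substituting $r^2+a_i^2=1+r^2-\Xi_i$ gives the fluid form of the metric (cf.\ \cite{BLMMS}),
\begin{equation}
ds^2=2k\,dr+(1+r^2)\,w\,(-dv^2+dn^2)-\sum_i(d\mu_i^2+\mu_i^2d\varphi_i^2)+\frac{2M}{\Sigma}k^2 .
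\label{fluid}
\end{equation}
We use the coordinates $v$, $z=r_+/r$ and $y=R_{-v}n$, in which the horizon generator is $\xi=\partial_v$. Let $\zeta=\sum\Omega_i\partial_{\varphi_i}$, with dual one-form $\zeta^\flat$ on the round sphere, and define
\begin{equation}
\gamma^2=\frac1{1-|\zeta|^2},\qquad b=\gamma^2\zeta^\flat,\qquad P=\gamma^2dy^2+b\otimes b .
\end{equation}
Then $\gamma^2(-dv^2+dn^2)=-(dv-b)^2+P$. From now on norms of one-forms on the sphere and the derivative $\nabla$ refer to $P$, while $\dist$ is the round distance. The $P$-norm of $b$ equals the round norm of $\zeta$, so $|b|\leq\Omega$. With $f=1-z^d$, equation \eqref{fluid} becomes
\begin{equation}
\tilde g\equiv z^2ds^2=-\frac{f}{h^2}(dv-b)^2-\frac2h(dv-b)\,dz+\frac{P}{h^2}+h^2E .
\label{metric}
\end{equation}
The components of $E$ in the coframe $(dv/h,\,dz,\,dy^a/h)$ are smooth functions of $(z,y,h^2)$ for $0\leq z\leq1$, including at $h=0$. We keep $E$ throughout.

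We need two exact properties of $\tilde g$. First, $\tilde g^{zz}=1$ at $z=0$, because $k$ is a unit timelike form for $w(-dv^2+dn^2)$. Second, on the horizon the gradient of $z$ is proportional to $\xi$, and the gradient of $\xi^2$ is $-2\kappa\xi$. Hence
\begin{equation}
\tilde g^{zz}=\tilde g^{za}=0,\qquad\partial_z\tilde g^{zz}=2\kappa\,\tilde g^{zv}\equiv-A(y)\qquad\text{at }z=1,
\label{horizon}
\end{equation}
with $A=d+O(h^2)$. By \eqref{metric} and \eqref{horizon}, every $v$-independent function $\eta$ obeys
\begin{equation}
\tilde g^{-1}(d\eta,d\bar\eta)\geq c\big[(1-z)|\partial_z\eta|^2+h^2|\nabla\eta|^2\big].
\label{elliptic}
\end{equation}
This reflects the fact that $\xi$ is timelike in the whole exterior when $\Omega<1$ \cite{HR}.

The isometry $\Theta:(t,\tilde\varphi_i)\to(-t,-\tilde\varphi_i)$ exchanges the future and past horizons. The Kruskal coordinates are $X^+=e^{\kappa v}$ and $X^-=-X^+\circ\Theta$. On the bifurcation surface $\mathcal B$, whose points are labelled by $y$, the metric is $-\mathcal N(y)dX^+dX^-+q_{ab}dy^ady^b$. By \eqref{BL}, the ratio $-X^+X^-/(1-z)$ lies between two positive constants. Comparing $\xi^2\simeq\kappa^2\mathcal NX^+X^-$ with \eqref{metric} then gives $c\leq\mathcal N\leq C$.

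Let $\bar y$ denote $y$ with all its angles reversed. On $\mathcal B$ the angles of $y$ differ from $\tilde\varphi_i-\Omega_it$ by
\[
\int_{r_+}^\infty\frac{\Pi}{\Pi-2M}\,\frac{a_i\Xi_i(r^2-r_+^2)\,dr}{(1+r^2)(r^2+a_i^2)(r_+^2+a_i^2)}=O(h^3).
\]
Therefore $\dist(\Theta y,\bar y)=O(h^3)$ on $\mathcal B$.

\subsection{The eikonal formula}

Shenker and Stanford \cite[eq.\ (8)]{SS2} write the late-time OTOC as an integral of $e^{i\delta}$ over the null momenta and transverse positions of two quanta. The weight is a product of Wightman bulk-to-boundary propagators on the two horizons. The phase $\delta$ is the null momentum of one quantum times the shift it suffers in the shock wave of the other. The same formula holds with rotation in co-rotating coordinates \cite{BD}.

For \eqref{otoc} we place the $V$'s at the co-rotating times $\mp i\beta/4$ and the $W$'s at $t+i\beta/4\mp i\beta/4$. The weight is then a modulus squared. The common displacement of the $W$'s multiplies their momentum by $e^{i\kappa\beta/4}=i$, which turns $e^{i\delta}$ into $e^{-\delta}$. So $\delta F$ is the weighted integral of $\delta$. Since $\delta$ is bilinear in the momenta, this involves only the null momentum per unit area of each quantum. For an operator $\mathcal O$ at $x$, dual to a field $\Phi$, that density on the future horizon is
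\begin{equation}
\rho(y,x)=2\int_{-\infty}^\infty dX^+\,|\partial_+\Psi|^2,\qquad\Psi=\langle\Phi(X^+,y)\,\mathcal O(i\beta/4,x)\rangle .
\label{rhodef}
\end{equation}
The density of $W$ on the past horizon follows by applying $\Theta$ and flowing along $\xi$ for a time $t$. With $x'=R_{-t}x_W$ we obtain
\begin{equation}
\delta F=\int_{\mathcal B}\sqrt q\;\rho_V(y,x_V)\,\alpha(y),\qquad
L\alpha=\frac{16\pi G_N}{\mathcal N(y)}\,e^{\kappa t}\rho_W(\Theta y,\bar x').
\label{dF}
\end{equation}
Here $\alpha$ is the shift of $X^+$ across the shock \cite{DtH}, and $L$ is the shock wave operator.

To find $L$ in any dimension we use the null junction condition \cite{BI,BO}. It equates $8\pi G_N$ times the surface energy density, here $2e^{\kappa t}\rho_W/\mathcal N$, to the drop in the transverse expansion of cuts of the horizon. The cut $X^+=\alpha(y)$ has tangents $e_a=\partial_a+\partial_a\alpha\,\partial_+$. Its mean curvature vector is $\partial_+$ times $\Delta_q\alpha-q^{ab}\operatorname{Hess}X^+(e_a,e_b)$. We have
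\[
(\operatorname{Hess}X^+)_{\mu\nu}=\kappa X^+\big(\kappa\,\delta^v_\mu\delta^v_\nu-\Gamma^v_{\mu\nu}\big),
\]
and $\Gamma^v_{vv}=\kappa$ on the horizon. The transverse expansion is therefore linear in $\alpha$ and equals $-L\alpha$, where
\begin{equation}
L=-\Delta_q-2q^{ab}\Gamma^v_{va}\partial_b-\kappa\,q^{ab}\Gamma^v_{ab}.
\label{Lexact}
\end{equation}
This is the stability operator of $\mathcal B$ as a marginally trapped surface \cite{AMS}.

In the coordinates $(v/h,z,y/h)$ the surface gravity is $h\kappa$, and the angular derivatives of \eqref{metric} are $O(h)$. Up to $O(h)$, the horizon values in these coordinates are $q_{ab}=P_{ab}$, $\Gamma^v_{va}=-\frac d2b_a$ and $\Gamma^v_{ab}=\frac d2b_ab_b-P_{ab}$. Hence
\begin{equation}
L=-\Big(h\nabla-\frac d2\,b\Big)^2+\frac{d(d-1)}2+h\,\mathcal E',
\label{L}
\end{equation}
where $\mathcal E'$ is a quadratic polynomial in $h\nabla$ with bounded coefficients. This agrees with \cite{SS2} for $b=0$, and with \cite{BD} for $d=3$ and slow rotation.

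Finally we express $\rho$ through the retarded propagator. Let $G(v)=\langle\Phi(v,y)\mathcal O(0,x)\rangle$ on the future horizon. No point of this horizon lies in the past of $\mathcal O$, so the KMS condition gives $G(v)-G(v-i\beta)=-iK(v)$, with $K$ the retarded bulk-to-boundary propagator. Define
\begin{equation}
K_s(y,x)=\int dv\,e^{-sv}K(v).
\end{equation}
Regularity at $\mathcal B$ gives $\partial_vG=O(e^{\kappa v})$ as $v\to-\infty$. For $0<\re s<\kappa$ the transform of $\partial_vG$ therefore exists, and it equals $-isK_s/(1-e^{-i\beta s})$.

The function $\Psi$ equals $G(v-i\beta/4)$ at $X^+=e^{\kappa v}$ and $G(v-3i\beta/4)$ at $X^+=-e^{\kappa v}$. On each half line $dX^+|\partial_+\Psi|^2=\kappa^{-1}e^{-\kappa v}|\partial_v\Psi|^2dv$. We apply Plancherel's theorem on the line $s=\kappa/2-i\omega$, where $e^{-i\beta s}=-e^{-\beta\omega}$. The two half lines together give the weight $(e^{-\beta\omega/2}+e^{-3\beta\omega/2})/(1+e^{-\beta\omega})^2$, so that
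\begin{equation}
\rho(y,x)=\frac1{2\pi\kappa}\int_{-\infty}^\infty d\omega\;\frac{|s|^2\,|K_s(y,x)|^2}{\cosh(\beta\omega/2)},\qquad s=\frac\kappa2-i\omega .
\label{rho}
\end{equation}
The integrand is non-negative, so different frequencies cannot cancel.

As a check, take planar BTZ with $\kappa=1$ and $G=(\cosh y-X^+)^{-\Delta}$. Then $K_s=2\pi(\cosh y)^{-\Delta-s}\,\Gamma(\Delta+s)/[\Gamma(\Delta)\Gamma(1+s)]$. Both \eqref{rhodef} and \eqref{rho} give
\[
\rho=\frac{2\sqrt\pi\,\Delta\,\Gamma(\Delta+\frac12)}{\Gamma(\Delta)}\,(\cosh y)^{-2\Delta-1}.
\]

\section{The horizon seen from the boundary}

For $d\geq3$ we have no closed form for $K_s$. Causality will bound it from above in a half plane, and a maximum principle will bound it from below for real $s$. Analyticity then carries the lower bound to the line that appears in \eqref{rho}.

\subsection{Light cones in the rotating frame}

Let $\tau(x,y)$ be the time that light takes on the boundary from the co-rotating point $x$ to the co-rotating point $y$:
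\begin{equation}
\tau=\dist(x,R_\tau y).
\label{tau}
\end{equation}
The right side is $\Omega$-Lipschitz in $\tau$, so there is exactly one solution. It is at most $\pi$ and lies between $\dist(x,y)/(1+\Omega)$ and $\dist(x,y)/(1-\Omega)$. Because the $R_t$ are isometries,
\begin{equation}
\tau(x,y_2)\leq\tau(x,y_1)+\tau(y_1,y_2),\qquad\tau(\bar x,\bar y)=\tau(y,x),\qquad\tau(x_V,x')=t-u .
\label{tauprop}
\end{equation}
This is the distance of Zermelo navigation in the wind $-\zeta$ \cite{BRS}.

The functions $S_+=\tau(x,\cdot)$ and $S_-=-\tau(\cdot,x)$ are Lipschitz. They are smooth except at the two points where $\tau=0$ or $\pi$. The surfaces $v=S_\pm$ are light cones of $-(dv-b)^2+P$, so
\begin{equation}
|dS_\pm-b|=1 .
\label{eikonal}
\end{equation}
Implicit differentiation of \eqref{tau} gives $|\nabla\nabla S_+|\leq C/\tau$ for $0<\tau\leq2\pi/3$. We deal with the singular points in two ways.

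\emph{Touching from above} \cite{Calabi}. Given $y\neq x$, let $x_1$ be the co-rotating position of the midpoint of a light ray that realizes $\tau(x,y)$. The function $\tau^+=\tau(x,x_1)+\tau(x_1,\cdot)$ is at least $\tau(x,\cdot)$, with equality at $y$. Near $y$ it is smooth, obeys \eqref{eikonal}, and has $|\nabla\nabla\tau^+|\leq C/\tau(x,y)$.

\emph{Smoothing.} Average $S_\pm$ with a smooth weight over the rotations within distance $\epsilon$ of the identity. By convexity the average $S'$ obeys $|dS'-b|\leq1+C\epsilon$. For $0<\lambda<1$ we then have $|(1-\lambda)dS'-b|\leq(1-\lambda)(1+C\epsilon)+\lambda\Omega$. Taking $\lambda$ to be a large multiple of $\epsilon$ gives functions $\hat S_\pm=(1-\lambda)S'$ with
\begin{equation}
|\hat S_\pm-S_\pm|\leq C\epsilon,\qquad|d\hat S_\pm-b|\leq1-\epsilon,\qquad|\nabla^k\hat S_\pm|\leq C_k\,\epsilon^{1-k}\quad(k\geq1).
\label{smooth}
\end{equation}
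By \eqref{L},
\[
e^{-\kappa\hat S_\pm}Le^{\kappa\hat S_\pm}=\frac{d(d-1)}2-\frac{d^2}4|d\hat S_\pm-b|^2+O(h/\epsilon)\geq\frac{d(d-2)}4-\frac{Ch}\epsilon .
\]
We now fix $\epsilon$ to be a sufficiently large constant times $h$. Since $d\geq3$, this ensures
\begin{equation}
Le^{\kappa\hat S_\pm}\geq\tfrac12e^{\kappa\hat S_\pm}.
\label{Lsuper}
\end{equation}

\subsection{Propagators}

Let $m^2=\Delta(\Delta-d)$, $\nu=\Delta-d/2>0$ and $\sigma=hs$. On functions of $(z,y)$ define $\D_s\phi=e^{-sv}(\Box-m^2)(e^{sv}\phi)$. From $\Box=z^2\tilde\Box-(d-1)z\,\tilde g^{z\mu}\partial_\mu$ and \eqref{metric},
\begin{equation}
z^{-2}\D_s=f\partial_z^2-\Big(\frac{d-1}z+z^{d-1}+2\sigma\Big)\partial_z+\frac{(d-1)\sigma}z-\frac{m^2}{z^2}+(h\nabla+\sigma b)^2+h^2\mathcal E .
\label{D}
\end{equation}
Here $\mathcal E$ is a quadratic polynomial in $(\partial_z,h\nabla,\sigma)$, plus $z^{-1}$ times a linear combination of $h\nabla$ and $\sigma$. Its coefficients are real and smooth, uniformly in $h$. Near the horizon, \eqref{horizon} gives the exact form
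\begin{equation}
\D_s=A(y)\Big[(1-z)\partial_z^2-\Big(1+\frac s\kappa\Big)\partial_z\Big]+\mathcal Q,
\label{Dhor}
\end{equation}
where $\mathcal Q$ is a quadratic polynomial in $(1-z)\partial_z$ and $\nabla$ with smooth coefficients.

We use the standard qualitative properties of the retarded propagator of a fixed black hole; see \cite{Warnick,Vasy} for its construction and \cite{Mazzeo} for regularity at $z=0$. For $\re s>0$ and a smooth source $j$ of compact support in $0<z<1$, the equation $\D_s\phi=-j$ has a unique solution in $z^\Delta C^\infty([0,1]\times S^{d-1})$. Its horizon values are
\begin{equation}
\phi(1,y)=\int dz'dy'\sqrt{-g}\;\psi_y(z',y')\,j(z',y').
\label{green}
\end{equation}
The kernel $\psi_y$ is holomorphic in $s$. For $z'<1$ it is $z'^\Delta$ times a smooth function and solves the transposed equation $\D_{-s}\psi_y=0$. The extrapolate dictionary gives
\begin{equation}
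K_s(y,x)=w(x)^{\Delta/2}\,h^{-\Delta}\lim_{z'\to0}z'^{-\Delta}\psi_y(z',x).
\label{extrap}
\end{equation}
All the uniformity in $h$ and $s$ that we need is proved below.

\subsection{Upper bound on the propagator}

\begin{lemma}\label{upper}
There is a constant $C_0$ such that for $\re s\geq\kappa/2$,
\[
|K_s(y,x)|\leq|s|^{C_0}\exp\big[-(\re s)\,(\tau(x,y)-C_0h)\big].
\]
\end{lemma}

\begin{proof}
Since $|s|\geq\kappa/2$, constants and powers of $1/h$ can be absorbed in $|s|^C$. The method is an energy estimate, twisted as in \cite{HW} and written in the Laplace domain as in \cite{BH}.

\emph{Energy identity.} Let $T=v+hz-\hat S_+(y)$. Its gradient is timelike, because
\[
h^{-2}\tilde g^{-1}(dT,dT)=f-2+|d\hat S_+-b|^2+O(h^2)\leq-\epsilon+O(h^2)<0 .
\]
Write $e^{sv}\phi=z^{d/2}e^{sT}\eta$, and define $\mathcal P$ by $e^{sv}\D_s\phi=z^{d/2}e^{sT}\mathcal P\eta$. With $d\mu=z^d\sqrt{-g}\,dz\,dy$, integration by parts gives, for every $\eta\in z^\nu C^\infty$,
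\[
-\int\bar\eta\,\mathcal P\eta\,d\mu=\int\Big[g^{-1}(d\bar\eta-s\bar\eta\,dT,\;d\eta+s\eta\,dT)+\mathcal V|\eta|^2\Big]d\mu+\frac s{2\kappa}\int_{z=1}dy\sqrt{-g}\,A|\eta|^2 .
\]
Here $\mathcal V=m^2-z^{-d/2}\Box z^{d/2}=\nu^2+d^2z^d/4+O(h^2)\geq\nu^2/2$. The horizon term comes from \eqref{horizon}, and the boundary term at $z=0$ vanishes like $z^{2\nu}$.

The bulk term linear in $s$ is $s$ times a purely imaginary number. Multiplying by $\bar s$ and taking the real part removes it:
\begin{align}
-\re\Big(\bar s\int\bar\eta\,\mathcal P\eta\,d\mu\Big)={}&\re s\int\Big[g^{-1}(d\eta,d\bar\eta)+\big(\mathcal V-|s|^2g^{-1}(dT,dT)\big)|\eta|^2\Big]d\mu\nonumber\\
&+\frac{|s|^2}{2\kappa}\int_{z=1}dy\sqrt{-g}\,A|\eta|^2 .
\end{align}
Every term on the right is non-negative. Define
\[
\|\eta\|_1^2=\int\big(|\eta|^2+|z(1-z)\partial_z\eta|^2+|z\nabla\eta|^2\big)d\mu,
\]
and let $\|\cdot\|_{-1}$ be the dual norm. Using \eqref{elliptic} we obtain
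\begin{equation}
\|\eta\|_1+\|\eta\|_{L^2(z=1)}\leq|s|^C\|\mathcal P\eta\|_{-1}.
\label{energy}
\end{equation}

\emph{Pointwise values on the horizon.} Let $\D_s\phi=-j$, with $j$ supported in the cell
\[
\mathcal U=\{0<z'<\tfrac12,\ \dist(x,y')<h\}.
\]
Call an operator tangential if it is a quadratic polynomial in $(1-z)\partial_z$ and $\nabla$ whose coefficients are supported in $z\geq\frac12$ and are bounded, as is each of their derivatives, by a power of $|s|$. A tangential operator maps $\|\cdot\|_1$ to $\|\cdot\|_{-1}$ with norm at most $|s|^C$, since one derivative can be integrated by parts without a horizon term.

Let $J^k$ stand for any product of $k$ generators of $SO(d)$ acting on $y$. Let $\iota_0=1$. For $k\geq1$ choose cutoffs $\iota_k(z)$ supported in $z>\frac12$ and equal to one near $z=1$, with $\iota_{k-1}=1$ on the support of $\iota_k$. The operator $\mathcal P$ also has the form \eqref{Dhor}, and the square bracket there commutes with $J$. Moreover $\mathcal P\eta=0$ for $z>\frac12$. Commuting $\iota_kJ^k$ through $A^{-1}\mathcal P$ therefore gives
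\[
\mathcal P(\iota_kJ^k\eta)=\sum_{k'<k}\mathcal Q_{k'}(\iota_{k'}J^{k'}\eta),\qquad k\geq1,
\]
with tangential $\mathcal Q_{k'}$. By induction, \eqref{energy} bounds $\|\iota_kJ^k\eta\|_1+\|J^k\eta\|_{L^2(z=1)}$ by $|s|^C\|\mathcal P\eta\|_{L^2(d\mu)}$ for all $k\leq d$. Sobolev's inequality on $S^{d-1}$ gives the same bound for $|\eta(1,y)|$.

\emph{Conclusion.} We have $\phi=z^{d/2}e^{s(hz-\hat S_+)}\eta$ and $\hat S_+=\tau(x,\cdot)+O(h)$. In particular $\hat S_+=O(h)$ on $\mathcal U$. Hence
\[
|\phi(1,y)|\leq|s|^Ce^{-(\re s)(\tau(x,y)-Ch)}\,\|j\|_{L^2(\mathcal U)},
\]
where the norm is taken with $\sqrt{-g}\,dz\,dy$. By \eqref{green} and duality, $\|\psi_y\|_{L^2(\mathcal U)}$ is at most the prefactor on the right. The lemma follows from \eqref{extrap} and the boundary estimate \eqref{appA}.
\end{proof}

\subsection{Lower bound on the propagator}

\begin{lemma}\label{lower}
Let $p=(d-2)/(d+2)$. There is a constant $\sigma_0$ such that for real $s=\sigma/h$ with $\sigma_0\leq\sigma\leq1/h$,
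\[
K_s(y,x)\geq\kappa^{-C}\exp\big[-s\tau-C\sigma-C\sigma^{-p}\tau/h\big],\qquad\tau=\tau(x,y).
\]
\end{lemma}

\begin{proof}
We build a subsolution that runs along the boundary at a depth of order
\[
z_0=\sigma^{-2/(d+2)}
\]
and then descends to the horizon. Note that $z_0^d\sigma^2=z_0^{-2}=\sigma^{1-p}$ and $\sigma z_0\geq1$. We take $\sigma_0$ large enough that $4z_0\leq\frac12$.

\emph{Comparison principle.} For a function $\chi(z)$, the terms of \eqref{D} other than the last two map $e^{\sigma z}\chi$ to $e^{\sigma z}$ times
\begin{equation}
\chi_{zz}-\frac{d-1}z\chi_z-\frac{m^2}{z^2}\chi-\sigma^2\chi-z^d(\chi_{zz}+2\sigma\chi_z+\sigma^2\chi)-z^{d-1}(\chi_z+\sigma\chi).
\label{radial}
\end{equation}
For $B_0=z^{d/2}e^{\sigma z}$ this gives
\[
\frac{z^{-2}\D_sB_0}{B_0}\leq-\frac{\nu^2}{z^2}-(1-\Omega^2)\sigma^2+Ch\,(\sigma^2+z^{-2})<0 .
\]
Let $\D_s\phi=-j$. Let $B$ be continuous and zero near $z=0$. Suppose that at each point $B$ is touched from below by a $C^2$ function $\underline B$ with $\D_s\underline B\geq-j$ at that point. We claim that $\phi\geq B$.

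If not, $(B-\phi)/B_0$ has a positive maximum $\lambda$, which is attained because this ratio tends to zero at $z=0$. At that point $e=\underline B-\phi-\lambda B_0$ has a local maximum equal to zero, while $\D_se>0$. If $z<1$ this contradicts \eqref{elliptic}. If $z=1$, then $\partial_ze\geq0$, $\nabla e=0$ and $\nabla\nabla e\leq0$, so \eqref{Dhor} gives $\D_se\leq0$, again a contradiction. This proves the claim. Taking $B=0$ and any $j\geq0$ shows that $\psi_y\geq0$.

\emph{Angular factor.} Let $C_1$ be a large constant to be fixed, and take $\sigma_0\geq3C_1$. Let $\iota$ be a smooth non-decreasing function that is $0$ on $[0,\frac12]$ and $1$ on $[1,\infty)$. Define
\begin{equation}
\Lambda(\tau)=\int_0^\tau dt'\,\iota(t'/h)\,\big(\sigma+\delta(t')\big),\qquad\delta(t')=C_1\Big(\sigma^{-p}+\frac h{t'}\Big).
\end{equation}
Then
\begin{equation}
0\leq\Lambda(\tau)/h\leq s\tau+C_1\sigma^{-p}\tau/h+C_1\log(2\pi/h).
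\label{Lambda}
\end{equation}
We regard $\Lambda$ as a function on the sphere through $\tau=\tau(x,\cdot)$. Since $\Lambda$ is non-decreasing, replacing $\tau$ by $\tau^+$ gives a smooth function that touches $e^{-\Lambda/h}$ from below. Derivatives are understood after this replacement. With $C$ independent of $C_1$, we have $|d\Lambda|\leq C\sigma$ and $|\nabla\nabla\Lambda|\leq C\sigma/\tau$, and both vanish for $\tau<h/2$. Put
\[
\mathcal A=e^{\Lambda/h}(h\nabla+\sigma b)^2e^{-\Lambda/h}=|d\Lambda-\sigma b|^2-h\,\nabla\!\cdot(d\Lambda-\sigma b).
\]
Everywhere $\mathcal A\geq-C\sigma$. For $\tau\geq h$, equation \eqref{eikonal} gives
\[
|d\Lambda-\sigma b|=|(\sigma+\delta)(d\tau^+-b)+\delta\,b|\geq\sigma+(1-\Omega)\delta .
\]
The divergence term is at most $Ch\sigma/\tau$. For large $C_1$ it is absorbed by the second term of $\delta$, and we get
\begin{equation}
\mathcal A\geq\sigma^2+2(1-\Omega)\,C_1z_0^{-2}\qquad\text{for }\tau\geq h .
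\label{angular}
\end{equation}

\emph{The layer near the boundary.} Let $\chi(x)=[(x-1)(3-x)]^3$ for $1\leq x\leq3$ and $\chi=0$ otherwise. This function is $C^2$. Put $B_1=e^{\sigma z}\chi(z/z_0)\,e^{-\Lambda/h}$. From \eqref{D} and \eqref{radial},
\begin{equation}
z^{-2}\D_sB_1=e^{\sigma z-\Lambda/h}\Big[(\mathcal A-\sigma^2)\chi+z_0^{-2}\big(\tilde g^{zz}\chi''+O(|\chi'|+\chi)\big)\Big].
\end{equation}
The contribution of $h^2\mathcal E$ fits in this form because $h\sigma\leq1$. On the support, $\frac12\leq\tilde g^{zz}\leq2$. Near the ends of the support $\chi''$ is positive and dominates $|\chi'|+\chi$, and elsewhere on it $\chi$ is bounded below. The coefficient of $z_0^{-2}$ is therefore at least $-C\chi$, with $C$ independent of $C_1$.

We now fix $C_1$ so large that \eqref{angular} gives $\D_sB_1\geq0$ for $\tau\geq h$. The inequality can then fail only in
\[
Q=\{z_0\leq z\leq3z_0,\ \tau\leq h\},
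\]
and there $\D_sB_1\geq-e^{C\sigma}$.

\emph{Descent to the horizon.} Put $B_2=e^{-\sigma z-\Lambda/h}$. For $2z_0\leq z\leq1$ we have $z^{-2}\leq\sigma$, so \eqref{D} gives
\[
z^{-2}\D_sB_2\geq\big[(f+2)\sigma^2-C\sigma\big]B_2>0
\]
once $\sigma_0$ is large. Define $B=B_1$ for $z\leq2z_0$ and $B=\max(B_1,B_2)$ for $z\geq2z_0$. The two definitions agree near $z=2z_0$, where $B_1>B_2$. At each point $B$ is touched from below by the branch that equals it there.

Choose a smooth $j$ with $0\leq j\leq1$, equal to one on $Q$ and supported in $Q'=\{z_0/2<z<4z_0,\ \tau<2h\}$. The comparison principle gives $\phi\geq e^{-C\sigma}B$. We evaluate this at $(1,y)$ and use \eqref{green}. The volume of $Q'$ is at most $\kappa^C$, so
\begin{equation}
\sup_{Q'}\psi_y\geq\kappa^{-C}\exp\big[-C\sigma-\Lambda(\tau(x,y))/h\big].
\label{sup}
\end{equation}

\emph{Return to the boundary.} Use the coordinates $(\sigma z,\sigma y/h)$. For any fixed $c>0$, on $c/\sigma\leq z\leq\frac34$ the operator $(\sigma z)^{-2}\D_{-s}$ is uniformly elliptic with bounded coefficients. Harnack's inequality \cite[Theorem 8.20]{GT} says that a non-negative solution varies by at most a constant factor on each ball of a small fixed radius. A chain of $O(\sigma)$ such balls joins any point of $Q'$ to any point of the disc $D$ in \eqref{appB}. Hence $\inf_D\psi_y\geq e^{-C\sigma}\sup_{Q'}\psi_y$. The lemma follows from \eqref{appB}, \eqref{sup}, \eqref{Lambda} and \eqref{extrap}.
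\end{proof}

\subsection{The momentum density}

\begin{lemma}\label{density}
For all $x,y$, with $\tau=\tau(x,y)$,
\[
\kappa^{-C}e^{-\kappa\tau-C(\kappa\tau)^\theta}\leq\rho(y,x)\leq\kappa^Ce^{-\kappa\tau}.
\]
\end{lemma}

\begin{proof}
The upper bound follows by inserting Lemma \ref{upper} in \eqref{rho}.

For the lower bound, let $\mathcal K(s)=s^{-C_0}e^{s(\tau-C_0h)}K_s(y,x)$. By Lemma \ref{upper} this is holomorphic with $|\mathcal K|\leq1$ on $\re s\geq\kappa/2$. Choose
\[
\sigma=\sigma_0+(\tau/h)^\theta,\qquad s_1=\sigma/h,\qquad\omega_1=s_1-\kappa/2 .
\]
We may assume $\sigma_0\geq d$, so that $\omega_1\geq\kappa$. Since $\theta<1$, we have $\sigma\leq1/h$ for small $h$. Since $\theta(1+p)=1$, we have $\sigma^{-p}\tau/h\leq\sigma$. Lemma \ref{lower} thus gives $|\mathcal K(s_1)|\geq\kappa^{-C}e^{-C\sigma}$.

The logarithm of the modulus of a bounded holomorphic function on a half plane is at most the Poisson integral of its boundary values. The Poisson kernel at $s_1$ is at least $1/(2\pi\omega_1)$ on $|\omega|\leq\omega_1$, and $\log|\mathcal K|\leq0$. Therefore
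\[
\log|\mathcal K(s_1)|\leq\int\frac{\omega_1\,d\omega}{\pi(\omega_1^2+\omega^2)}\log|\mathcal K(\tfrac\kappa2-i\omega)|\leq\frac1{2\pi\omega_1}\int_{-\omega_1}^{\omega_1}d\omega\,\log|\mathcal K(\tfrac\kappa2-i\omega)| .
\]
By Jensen's inequality,
\[
\frac1{2\omega_1}\int_{-\omega_1}^{\omega_1}d\omega\,|\mathcal K(\tfrac\kappa2-i\omega)|^2\geq|\mathcal K(s_1)|^{2\pi}\geq\kappa^{-C}e^{-C\sigma}.
\]
On this interval $\cosh(\beta\omega/2)\leq e^{C\sigma}$ and $|K_s|^2\geq e^{-\kappa\tau}|\mathcal K|^2$. Keeping only this interval in \eqref{rho} gives $\rho\geq\kappa^{-C}e^{-\kappa\tau-C\sigma}$, as claimed.
\end{proof}

\section{4pt correlator}

We can now prove the theorem. First, $L$ obeys a maximum principle. If $L\alpha\geq0$ and $e^{-\kappa\hat S_-}\alpha$ had a negative minimum, \eqref{Lsuper} would give $L\alpha<0$ at that point. So $L\alpha\geq0$ implies $\alpha\geq0$. In particular $L$ is injective. Being elliptic of index zero, it is invertible, and the shift $\alpha$ in \eqref{dF} exists and is non-negative.

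By \eqref{tauprop} and $\dist(\Theta y,\bar y)=O(h^3)$, we have $\tau(\bar x',\Theta y)=\tau(y,x')+O(h^3)$. Lemma \ref{density} for $W$ then gives
\[
L\alpha\leq G_N\kappa^Ce^{\kappa t-\kappa\tau(y,x')}.
\]
Comparing with the supersolution \eqref{Lsuper}, built from $S_-=-\tau(\cdot,x')$, shows that $\alpha$ obeys a bound of the same form. Lemma \ref{density} for $V$ and the triangle inequality now give
\begin{equation}
\delta F\leq G_N\kappa^Ce^{\kappa t}\sup_y e^{-\kappa[\tau(x_V,y)+\tau(y,x')]}=G_N\kappa^Ce^{\kappa t-\kappa\tau(x_V,x')}=G_N\kappa^Ce^{\kappa u}.
\end{equation}

For the lower bound, Lemma \ref{density} gives $L\alpha\geq G_N\kappa^{-C}e^{\kappa t}$ within distance $2h$ of $x'$, and $L\alpha\geq0$ everywhere. Take a bump function $\chi_h$ of width $h$ that is supported in this ball and equals one within distance $h$ of $x'$. By \eqref{L}, $|L\chi_h|\leq C$. The maximum principle gives $\alpha\geq G_N\kappa^{-C}e^{\kappa t}\chi_h$. The integrand in \eqref{dF} is non-negative, so we may keep only the smaller ball. On it $\tau(x_V,y)=t-u+O(h)$, and Lemma \ref{density} for $V$ gives
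\begin{equation}
\delta F\geq G_N\kappa^{-C}e^{\kappa u}\exp\big(-C[\kappa(t-u)]^\theta\big).
\end{equation}
This proves \eqref{main}.\hfill$\square$

\medskip
The operators need not be exactly pointlike. Suppose each is averaged with a probability measure over a spacetime region of size $O(\beta)$. Then $K_s(y,x)$ is replaced by an average of $e^{-st_1}K_s(y,x_1)$ with $t_1=O(h)$ and $\dist(x,x_1)=O(h)$. Lemmas \ref{upper} and \ref{lower} hold for this average with new constants, and so does the theorem.

\subsection{$AdS_{d+1}$ Schwarzschild}

Without rotation $u=t-\vartheta$, where $\vartheta=\dist(x_V,x_W)$. The theorem reads
\begin{equation}
\delta F=G_N\exp\Big[\frac{2\pi}\beta(t-\vartheta)+O\big((\kappa\vartheta)^\theta+\log\kappa\big)\Big].
\label{static}
\end{equation}
For $\kappa\vartheta\gg\log\kappa$ this is exponentially larger than the form $G_Ne^{\kappa(t-\vartheta/v_B)}$ that the shock profile alone would give.

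The exponent $\theta$ has a simple heuristic reading. The least damped mode of frequency $\omega\gg\kappa$ moves at nearly the speed of light and decays at a rate of order $\kappa(\omega/\kappa)^{-p}$ \cite{FL,FUY}. By \eqref{rho}, producing it costs a factor $e^{-\beta\omega/2}$. Over a distance $\vartheta$ the two costs balance at $\omega/\kappa\sim(\kappa\vartheta)^\theta$. It is thus cheaper for a hard quantum to cover the distance near the boundary, and fall in afterwards, than for the shock to cover it along the horizon. For $d=2$ one has $p=0$ and there are no such modes, but there $v_B=1$ and the shock itself supplies the light cone.

\subsection{Kerr-$AdS_{d+1}$}

Fix $x_V$ and $x_W$, and define the Lyapunov index over a window $t_1<t_2$. By \eqref{main},
\begin{equation}
\lambda_L\equiv\frac{\log\delta F(t_2)-\log\delta F(t_1)}{t_2-t_1}=\frac{2\pi}\beta\left[\frac{u(t_2)-u(t_1)}{t_2-t_1}+O\Big(\frac{\beta^{(d-2)/2d}}{t_2-t_1}\Big)\right].
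\label{window}
\end{equation}
At high temperature the window can be taken much shorter than the light crossing time of the sphere. Differentiating \eqref{retarded} where $0<t-u<\pi$ gives the local rate
\begin{equation}
\frac{2\pi}\beta\frac{du}{dt}=\frac{2\pi}{\beta\,\big(1-\sum_i\Omega_i\mathcal L_i\big)} .
\label{doppler}
\end{equation}
Here $\mathcal L_i$ are the angular momenta per unit energy of the boundary light ray from $(u,R_ux_V)$ to $(t,x_W)$. The sum $\sum\Omega_i\mathcal L_i$ is the component of the fluid velocity $\zeta$ along the ray, so \eqref{doppler} is a Doppler factor. It has the same form as the rate in \cite{MP}, but the $\mathcal L_i$ are now fixed by the positions of the operators.

The right side of \eqref{retarded} is $\Omega$-Lipschitz in $u$. For all positions and all windows with $t_2-t_1\gg\beta^{(d-2)/2d}$, we conclude that as $\beta\to0$
\begin{equation}
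\frac{2\pi}{\beta(1+\Omega)}\big(1-o(1)\big)\;\leq\;\lambda_L\;\leq\;\frac{2\pi}{\beta(1-\Omega)}\big(1+o(1)\big).
\label{bound}
\end{equation}

Both bounds are attained. Put the operators on the great circle of fastest rotation, with $x_W$ ahead of $x_V$ by an angle $\varphi$. Choose the representative of $\varphi$ modulo $2\pi$ for which $|\varphi-\Omega u|\leq\pi$. Then $t-u=|\varphi-\Omega u|$, and with $\beta_\pm=\beta(1\mp\Omega)$,
\begin{equation}
e^{\kappa u}=
\begin{cases}
e^{2\pi(t-\varphi)/\beta_+}, & 0\leq\varphi-\Omega u\leq\pi,\\[2pt]
e^{2\pi(t+\varphi)/\beta_-}, & -\pi\leq\varphi-\Omega u\leq0 .
\end{cases}
\end{equation}
These are the two exponentials of \cite{Poojary}. In each revolution the fast one lasts for a time $\pi(1-\Omega)/\Omega$ and the slow one for $\pi(1+\Omega)/\Omega$.

Finally, $t-u$ is bounded, so \eqref{window} tends to exactly $2\pi/\beta$ as $t_2-t_1\to\infty$. This extends the average found in \cite{MS} to these black holes, including those with incommensurate $\Omega_i$.

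\section{Results and Discussions}

At high temperature, the growing term in the OTOC of local operators in Kerr-$AdS$ is governed by the boundary light cone alone. To leading exponential order it does not depend on the operator dimensions or on $v_B$. The index $2\pi/[\beta(1-\Omega)]$ of \cite{Poojary} is attained, and not exceeded, in every dimension and for all $\Omega<1$. This establishes the bound proposed in \cite{Poojary,Halder} for these states and operators, in the windowed sense of \eqref{bound}.

We agree with the shock profiles of \cite{BD,ABCKT}. By \eqref{L}, a solution $e^{\kappa S}$ of the source-free shock equation has $|dS-b|=1/v_B$ at leading order. Along the fastest circle this gives $\partial_\varphi S=\gamma^2(\Omega\pm1/v_B)$, and the rate $\kappa(1+\Omega\,\partial_\varphi S)$ is \eqref{shockrate}. What fails at large separation is the step from the profile to the OTOC. That step needs the momentum density to decay faster than the shock, and Lemma \ref{density} shows that it decays more slowly.

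The result has the following limits.
\begin{itemize}
\item It concerns the term of first order in $G_N$ in Einstein gravity, with $G_N\to0$ taken before $t$ and $\kappa$ become large. It does not locate the front at which $F$ has decayed by a finite fraction. Long flights near the boundary are rare, and we expect that front to be governed by $v_B$ still. Stringy or loop effects that damp hard quanta would also cut off the tail at some distance.
\item We have not estimated the constants. The crossover to \eqref{static} may lie at many thermal lengths, so the shock profile can be a good approximation at intermediate distances. The heuristic argument of section 4.1 suggests that $\theta$ is optimal, but we have not proved this.
\item The bound \eqref{bound} does not control the derivative of $\log\delta F$ over times of order $\beta$. It is also not a bound for general large $N$ CFTs or for arbitrarily smeared operators.
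\item The proof uses $\Omega<1$ and $r_+\gg1$. It leaves open the question of extremal chaos in higher dimensions, also raised in \cite{Poojary}.
\end{itemize}

\section{Appendix}

We prove the two estimates near $z=0$ that were used in section 3. Let $|\sigma|\geq\frac12$, which holds when $\re s\geq\kappa/2$, and put $\ell=1/(4|\sigma|)$. Let $\psi\in z^\Delta C^\infty$ solve $\D_{-s}\psi=0$ in the cell $\mathcal U$, and write $\psi_\partial=\lim_{z\to0}z^{-\Delta}\psi(z,x)$. Then
\begin{equation}
|\psi_\partial|\leq|s|^C\,\|\psi\|_{L^2(\mathcal U)}.
\label{appA}
\end{equation}
If moreover $s$ is real and $\psi\geq0$, then for a small constant $c_0$,
\begin{equation}
\psi_\partial\geq\tfrac12\inf_D\psi,\qquad D=\{z=c_0\ell,\ \dist(x,y)\leq h\ell\}.
\label{appB}
\end{equation}

Use the coordinates $Z=z/\ell$ and $Y$, where $h\ell Y$ are normal coordinates on the round sphere about $x$. The region $Z<1$, $|Y|<2$ lies in $\mathcal U$. There \eqref{D} reads
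\begin{equation}
\D_{-s}=Z^2a^{IJ}\partial_I\partial_J-(d-1)Z\partial_Z-m^2+O(Z^2)\partial_Z+O(Z)\partial_Y+O(Z),
\label{model}
\end{equation}
uniformly in $h$ and $s$. The matrix $a^{IJ}$ is real and uniformly elliptic, with $a^{ZZ}=1+O(Z)$. The imaginary part $e^I$ of the first order coefficients comes only from $z^2\tilde\Box$, so $e^I=O(Z^2)$.

Where $\psi\neq0$, write $\psi=|\psi|e^{i\vartheta}$ and take the real part of $e^{-i\vartheta}\D_{-s}\psi=0$. The phase contributes $|\psi|$ times
\[
-Z^2a^{IJ}\partial_I\vartheta\,\partial_J\vartheta-e^I\partial_I\vartheta\leq C|e|^2/Z^2=O(Z^2).
\]
This is the usual derivation of Kato's inequality. It shows that $\mathcal M|\psi|\geq0$ for a real operator $\mathcal M$ of the form \eqref{model}. For real $s$ we take $\mathcal M=\D_{-s}$.

Let $I(\lambda)=(\lambda-d/2)^2-\nu^2$. For any function $\chi(Y)$,
\begin{equation}
\mathcal M(Z^\lambda\chi)=Z^\lambda\Big[I(\lambda)\chi+O\big(Z|\chi|+Z|\partial\chi|+Z^2|\partial^2\chi|\big)\Big].
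\label{indicial}
\end{equation}
We have $I(d/2)<0$, $I(\Delta)=0$ and $I(\Delta+\frac12)>0$. In particular $\mathcal MZ^{d/2}<0$ for $Z\leq c_0$.

This gives a comparison principle on subdomains of $\{Z<c_0,\,|Y|<1\}$. Suppose that a function $\Upsilon$ obeys $\mathcal M\Upsilon\geq0$ wherever it is positive, that $\Upsilon\leq0$ on the part of the boundary with $Z>0$, and that $\Upsilon$ is bounded above by some multiple of $Z^\Delta$. Then $\Upsilon\leq0$. Otherwise $Z^{-d/2}\Upsilon$ would have a positive interior maximum, at which $\mathcal M\Upsilon<0$.

\emph{Proof of \eqref{appA}.} Consider the ball of radius $Z/2$ about a point with $Z\leq c_0$ and $|Y|\leq1$. After rescaling it to unit size, \eqref{model} is uniformly elliptic with uniformly smooth coefficients. The interior elliptic estimate gives
\[
|\psi(Z,Y)|^2\leq CZ^{-d}\int_{\rm ball}|\psi|^2\,dZ\,dY\leq|s|^C\|\psi\|^2_{L^2(\mathcal U)}\equiv\mathcal I^2,
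\]
because $\sqrt{-g}$ is proportional to $Z^{-d-1}$ up to bounded factors and powers of $h$ and $\ell$.

Let $\varpi=Z/(1-|Y|^2)$ on $|Y|<1$. By \eqref{indicial}, $\mathcal M\varpi^\lambda=(I(\lambda)+O(\varpi))\varpi^\lambda$ for $\varpi\leq1$. Hence $B_+=\varpi^\Delta-\varpi^{\Delta+1/2}$ is positive and obeys $\mathcal MB_+<0$ on $\varpi\leq c_0$, if $c_0$ is small. On $\varpi=c_0$ it is a positive constant. The comparison principle with $\Upsilon=|\psi|-C\,\mathcal IB_+$ gives $|\psi(Z,0)|\leq C\,\mathcal IZ^\Delta$. This is \eqref{appA}.

\emph{Proof of \eqref{appB}.} Let $B_-=Z^\Delta(1-2|Y|^2)+Z^{\Delta+1/2}$ on $Z\leq c_0$, $|Y|\leq1$. By \eqref{indicial}, $\mathcal MB_->0$ if $c_0$ is small. The function $B_-$ is negative on $|Y|=1$ and at most $2$ on $Z=c_0$. The comparison principle with $\Upsilon=\frac12(\inf_D\psi)B_--\psi$ gives $\lim_{Z\to0}Z^{-\Delta}\psi(Z,0)\geq\frac12\inf_D\psi$. Since $\ell\leq1$, this implies \eqref{appB}.

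\end{document}
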